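\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Critical Density of Ad-hoc Networks with Noncoherent and Coherent Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The critical density of a cooperative ad-hoc network is the node density above which an infinite connected cluster forms, when nodes that are already connected pool their transmissions and receptions to reach further nodes. For Poisson distributed nodes in $d$ dimensions, this paper determines for every path-loss exponent $\alpha$ whether the critical density is zero, positive and finite, or infinite. It is positive exactly when $\alpha>d$ if cooperation is noncoherent, or if it is coherent and each link must work in both directions. It is positive exactly when $\alpha>2d$ if one coherent direction suffices. On the line it is finite exactly when $\alpha\le2$ with noncoherent cooperation, and exactly when $\alpha\le 3$ with coherent cooperation. This completes the phase diagram whose study was begun by Goeckel, Liu, Towsley, Wang and Westphal. For $d\ge2$ we also find the exact rate at which the critical density vanishes at the critical exponent. In the plane it is asymptotic to $(\alpha-2)/\pi$ with noncoherent or two-way coherent cooperation, and to $(\alpha-4)/(2\pi)$ with one-way coherent cooperation, in units of the range of a single node.
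\end{abstract}

\section{Introduction}
In a multi-hop network without cooperation, two nodes are linked when they are within range of each other. An infinite cluster then exists in the plane only above a positive node density \cite{Gilbert}, and it never exists on the line. Physical-layer cooperation changes the problem. A connected group can transmit and receive jointly, so it can reach nodes that none of its members reaches alone. Each node that it gains increases its reach again. It is not clear whether this feedback ever stops, even in a very sparse network.

The question was formalized by Goeckel, Liu, Towsley, Wang and Westphal \cite{Wang,Goeckel}. For noncoherent cooperation they showed that a network of dimension $d\in\{1,2\}$ is fully connected at every density if the path-loss exponent satisfies $\alpha\le d$, and at no density if $\alpha>d$. They also showed that the line never percolates for $\alpha>2$, and that cooperation strictly lowers the percolation threshold in the plane. These results do not decide whether the planar threshold is positive, or what happens on the line for $1<\alpha\le2$. The results for coherent cooperation are described in \cite{Goeckel} as less conclusive.

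We settle these cases. Lengths are measured in units of the range of one node, $\lambda_c$ is the critical density, and the findings are the following.
\begin{itemize}
\item Fixed path-loss exponent
\begin{itemize}
\item {\bf Any dimension}: With noncoherent or two-way coherent cooperation, $\lambda_c>0$ if and only if $\alpha>d$. With one-way coherent cooperation, $\lambda_c>0$ if and only if $\alpha>2d$. The lower bound on $\lambda_c$ is explicit.
\item {\bf The line}: $\lambda_c<\infty$ if and only if $\alpha\le2$ (noncoherent) or $\alpha\le3$ (coherent).
\end{itemize}
\item Path-loss exponent near its critical value
\begin{itemize}
\item {\bf Dimension at least two}: $\lambda_c$ vanishes linearly in the distance to the critical exponent, and we find the constant.
\end{itemize}
\end{itemize}

Prior work relates to these results as follows. The statements on full connectivity with noncoherent cooperation, and the absence of percolation on the line for $\alpha>2$, belong to \cite{Wang,Goeckel}. They reappear here only as special cases of proofs that cover all three rules. An upper bound on the critical density when only some nodes cooperate is given in \cite{Liu}, and \cite{Capar} studies when a cooperative broadcast reaches every node. To our knowledge, neither a positive lower bound on $\lambda_c$ nor its asymptotics was known. The closest probabilistic model is cumulative merging percolation \cite{Menard}, where two clusters merge if their distance is at most a power of the smaller weight. Here, in contrast, all pairs of nodes contribute to a link, and a large cluster can capture a single distant node.

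Several ideas in the proofs have earlier sources. Assembled sets are the analogue of internally spanned sets in bootstrap percolation \cite{AL}, and the pair count in Appendix~\ref{app:low} is a weighted form of the perimeter argument used there \cite{BP}. Sums over spanning trees are familiar from cluster expansions \cite{Penrose}. The block construction on the line follows the scheme of \cite{NS}. Removing the nearest nodes and bounding the remaining power by the Markov inequality is a standard step in transmission capacity analysis \cite{Jindal,Vaze}.

{\it Notation:} We write $|x|$ for the Euclidean norm of a point and $|A|$ for the size of a set. The closed ball with center $z$ and radius $r$ is $\cB(z,r)$, and $\sigma_d$ is the surface area of the unit sphere of $\bbR^d$, so that $\sigma_1=2$ and $\sigma_2=2\pi$. For disjoint sets $A,B$ and a function $v\ge0$, let
\[
\langle A,B\rangle_v:=\sum_{x\in A}\sum_{y\in B}v(|x-y|).
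\]
We abbreviate $\int_{\bbR^d}v(|x|)\,dx$ to $\int v$. Logarithms are natural.

{\it Organization:} Section~\ref{sec:sys} defines the cooperation rules and the critical density. Section~\ref{sec:fixed} gives the phase diagram, Section~\ref{sec:near} gives the asymptotics, and Section~\ref{sec:conc} concludes. The detailed proofs are in the appendices.

\section{System Model}\label{sec:sys}
The nodes form a homogeneous Poisson point process $\Phi$ of intensity $\lambda$ in $\bbR^d$, $d\ge1$. We use the following standard facts \cite{LP}. Translation-invariant events have probability zero or one. Two events that are preserved by adding nodes are positively correlated (the Harris--FKG inequality). For $f\ge0$, the expected sum of $f(x_1,\dots,x_n)$ over ordered tuples of distinct nodes is $\lambda^n\int f$ (the Mecke formula). If $f$ also depends on $\Phi$, the points $x_1,\dots,x_n$ are added to $\Phi$ and an expectation is taken inside the integral.

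\subsection{Signal Model}
All nodes have the same transmit power, and power decays as $r^{-\alpha}$ at distance $r$, where $\alpha>0$. As in \cite{Wang,Goeckel}, we study connectivity, so there is no interference from other transmissions. The signal-to-noise ratio (SNR) is normalized so that decoding succeeds when it exceeds $1$.

Let a set $A$ of nodes transmit to a disjoint set $B$, whose members add their SNRs by diversity combining. If the powers of the transmitters add at each receiver, the total SNR is
\[
G(A,B):=\sum_{y\in B}\sum_{x\in A}|x-y|^{-\alpha}.
\]
If their amplitudes add, it is
\[
K(A,B):=\sum_{y\in B}\Big(\sum_{x\in A}|x-y|^{-\alpha/2}\Big)^2 .
\]
By the triangle inequality, $K(A,B)$ bounds the SNR for every choice of channel phases and of beamforming weights that respect the per-node power limit.

\subsection{Cooperation Rules}
Since $K$ is not symmetric, we treat both natural conventions for a coherent link. The sets $A$ and $B$ are \emph{linked} under
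\begin{enumerate}
\item the \emph{noncoherent} rule if $G(A,B)>1$;
\item the \emph{two-way coherent} rule if $\min\{K(A,B),K(B,A)\}>1$;
\item the \emph{one-way coherent} rule if $\max\{K(A,B),K(B,A)\}>1$.
\end{enumerate}
Under each rule, linked sets stay linked when they are enlarged and kept disjoint. Define the \emph{effective exponent}
\[
\beta:=\begin{cases}\alpha,&\text{noncoherent or two-way coherent},\\ \alpha/2,&\text{one-way coherent},\end{cases}
\]
and put
\[
w(r):=\min\{1,r^{-\beta}\},\qquad F_A(y):=\sum_{x\in A}|x-y|^{-\beta}.
\]

\begin{lemma}\label{lem:link}
Under each rule, $A$ and $\{y\}$ are linked if and only if $F_A(y)>1$. If finite sets $A,B$ are linked and $a=\min\{|A|,|B|\}$, then $a\langle A,B\rangle_w\ge1$.
\end{lemma}
\begin{IEEEproof}
The first claim follows from $K(\{y\},A)=G(A,\{y\})\le K(A,\{y\})$. For the second, we may assume that all distances between $A$ and $B$ exceed $1$, and that $|A|=a$. The noncoherent case is immediate. Under the two-way rule, the Cauchy--Schwarz inequality gives $1<K(A,B)\le aG(A,B)$. Under the one-way rule, both $K(A,B)$ and $K(B,A)$ are at most $\langle A,B\rangle_w^2$.
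\end{IEEEproof}

\subsection{Problem Formulation}
\begin{defn}
A finite set of nodes is \emph{assembled} if it is a single node, or the union of two disjoint linked assembled sets. Two nodes are \emph{connected} if some assembled set contains both.
\end{defn}

An assembled set of $n$ nodes thus has a \emph{history} of $n-1$ merges, and each pair of its nodes is brought together by exactly one merge. For a merge of $A$ and $B$, we always write $a=\min\{|A|,|B|\}$.

\begin{lemma}\label{lem:union}
The union of two intersecting assembled sets is assembled.
\end{lemma}
\begin{IEEEproof}
Call the sets $W$ and $W'$, and induct on $|W'|$. The case $|W'|=1$ is trivial. Otherwise let $W'=A\cup B$ be the last merge, with $A$ meeting $W$. By induction $W\cup A$ is assembled. If $B$ meets $W\cup A$, apply the induction hypothesis again. If it does not, then $B$ is linked to $W\cup A$.
\end{IEEEproof}

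Connection is therefore an equivalence relation, and its classes are the \emph{clusters}. Every finite subset of a cluster lies in an assembled subset of that cluster. Linked infinite sets have linked finite subsets, so distinct clusters are never linked. Hence the clusters are what remains when linked groups are merged until no further merge is possible.

\begin{defn}
The network is \emph{fully connected} if it is a single cluster, and it \emph{percolates} if it has an infinite cluster. The \emph{critical density} $\lambda_c$ is the infimum of the densities at which it percolates almost surely, with $\inf\emptyset=\infty$.
\end{defn}

Percolation is preserved by adding nodes, so it occurs at every $\lambda>\lambda_c$. Nodes at distance less than $1$ are linked, so $\lambda_c<\infty$ for $d\ge2$ \cite{Gilbert,MR}.

\section{With a Fixed Path-Loss Exponent}\label{sec:fixed}
We first decide when $\lambda_c$ is positive, and then when it is finite on the line.

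\subsection{Networks in Any Dimension}
\begin{thm}\label{thm:any}
Under each of the three rules, the following hold.
\begin{enumerate}
\item If $\beta\le d$, the network is almost surely fully connected at every $\lambda>0$.
\item If $\beta>d$, the network is almost surely not fully connected at any $\lambda>0$, and
\begin{equation}\label{eq:explicit}
\lambda_c\ \ge\ \frac{1}{2e\int w}\ =\ \frac{d(\beta-d)}{2e\,\sigma_d\,\beta}.
\end{equation}
\end{enumerate}
\end{thm}
\begin{IEEEproof}
For the first part, we show that a large connected ball captures all nodes of a ball larger by a fixed factor. For the second, we bound the indicator that a set is assembled by a weighted count of its spanning trees, whose mean can be computed. See Appendices~\ref{app:full} and~\ref{app:tree}, respectively.
\end{IEEEproof}

{\it Discussion:} The reach of a cluster grows without bound with its size, so no comparison with a finite-range model can give \eqref{eq:explicit}. The bound instead counts the ways in which a cluster could have been built. Each merge uses the gains of pairs that no other merge uses, and these gains are integrable when $\beta>d$. Since $K$ bounds every beamformer, no choice of phases or weights gives percolation at low density when $\alpha>2d$.

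\subsection{Networks on the Line}
\begin{thm}\label{thm:line}
Let $d=1$. Under the noncoherent rule, $\lambda_c<\infty$ if and only if $\alpha\le2$. Under either coherent rule, $\lambda_c<\infty$ if and only if $\alpha\le3$.
\end{thm}
\begin{IEEEproof}
Above the stated exponents, the two sides of a long enough gap are not linked with positive probability, and such gaps cut the line into finite pieces. At or below them, dense blocks of equal length can be linked across a gap of that length, at every scale. See Appendix~\ref{app:line}.
\end{IEEEproof}

Theorems~\ref{thm:any} and~\ref{thm:line} leave no value of $\alpha$ undecided.

\begin{cor}\label{cor:table}
The phases on the line and in the plane are as follows.
\begin{center}
\begin{tabular}{c|l|c|c|c}
$d$ & Rule & Always fully connected & $0<\lambda_c<\infty$ & Never percolates\\\hline
1 & noncoherent & $\alpha\le1$ & $1<\alpha\le2$ & $\alpha>2$\\
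1 & two-way coherent & $\alpha\le1$ & $1<\alpha\le3$ & $\alpha>3$\\
1 & one-way coherent & $\alpha\le2$ & $2<\alpha\le3$ & $\alpha>3$\\\hline
2 & noncoherent & $\alpha\le2$ & $\alpha>2$ & no $\alpha$\\
2 & two-way coherent & $\alpha\le2$ & $\alpha>2$ & no $\alpha$\\
2 & one-way coherent & $\alpha\le4$ & $\alpha>4$ & no $\alpha$
\end{tabular}
\end{center}
\end{cor}

{\it Discussion:} Two groups of about $L$ nodes at distance about $L$ have an SNR of order $L^{2-\alpha}$ without coherence, and $L^{3-\alpha}$ with it. This explains the exponents $2$ and $3$. The two-way requirement cancels the benefit of coherence for full connectivity, because a lone node has no partner for beamforming. It does not cancel the benefit for percolation on the line, where the decisive links join two large groups.

\section{With a Path-Loss Exponent Near Its Critical Value}\label{sec:near}
The bound \eqref{eq:explicit} vanishes linearly as $\beta\downarrow d$. The next theorem shows that this is the true order, and gives the constant.

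\begin{thm}\label{thm:sharp}
Let $d\ge2$. Under each of the three rules,
\[
\lim_{\beta\downarrow d}\ \frac{\lambda_c}{\beta-d}=\frac{2}{\sigma_d}.
\]
\end{thm}
\begin{IEEEproof}
Write $\lambda=\mu(\beta-d)/\sigma_d$. For $\mu>2$, a large connected ball keeps capturing the nodes at its boundary. For $\mu<2$, a large assembled set must either use many short links or meet overpopulated regions that hold a number of nodes proportional to its size. Both possibilities are exponentially unlikely. The two halves are proved in Appendices~\ref{app:up} and~\ref{app:low}.
\end{IEEEproof}

\begin{cor}
In the plane, $\lambda_c\sim(\alpha-2)/\pi$ as $\alpha\downarrow2$ under the noncoherent and two-way coherent rules. Under the one-way coherent rule, $\lambda_c\sim(\alpha-4)/(2\pi)$ as $\alpha\downarrow4$.
\end{cor}

The same constants govern cooperative broadcast. Add a source at the origin, and let a node $y$ become informed when $F_A(y)>1$, where $A$ is the set of informed nodes. Here $\beta=\alpha$ if powers add, and $\beta=\alpha/2$ if amplitudes add. Let $\lambda_b$ be the infimum of the densities at which infinitely many nodes are informed with positive probability.

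\begin{cor}
We have $\lambda_b>0$ if and only if $\beta>d$. For $d\ge2$, $\lambda_b\sim2(\beta-d)/\sigma_d$ as $\beta\downarrow d$.
\end{cor}
\begin{IEEEproof}
By Lemma~\ref{lem:link}, informed nodes belong to the cluster of the source. The Mecke formula then gives $\lambda_b\ge\lambda_c$. The constructions of Appendices~\ref{app:full} and~\ref{app:up} start at the origin and only attach single nodes $y$ with $F_A(y)>1$, so they apply to the broadcast as well.
\end{IEEEproof}

{\it Discussion:} Near the critical exponent, $\mu$ is the typical value of $F_A(y)$ when $A$ consists of all the other nodes. A node at the edge of a large cluster hears only a half-space, and so receives $\mu/2$. Theorem~\ref{thm:sharp} says that no shape of cluster does better than this. It also says that, to first order, nothing is gained by letting groups link to other groups instead of capturing one node at a time.

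\section{Conclusions}\label{sec:conc}
Cooperation removes the percolation threshold of a Poisson network exactly when the effective path loss is not integrable at infinity. In all other cases a subcritical phase survives, even with ideal beamforming. On the line, cooperation creates a supercritical phase up to $\alpha=2$ without coherence and up to $\alpha=3$ with it, endpoints included. In higher dimensions, the critical density near the critical exponent is the density at which a half-space of nodes just reaches its own boundary. We have not determined the value of $\lambda_c$ at a fixed exponent, or the analogue of Theorem~\ref{thm:sharp} on the line.

\appendices

\section{Full connectivity for $\beta\le d$}\label{app:full}
Let $\mathcal S(R)$ be the event that every cube of the grid of side $1/(3\sqrt d)$ that meets $\cB(0,R)$ contains a node. This event is increasing and has positive probability. Nodes in equal or touching cubes are at distance less than $1$. Hence on $\mathcal S(R)$ all nodes of $\cB(0,R)$ lie in one cluster.

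For a unit vector $u_0$, the integral $\int_{|x|\le1}|x-u_0|^{-d}dx$ diverges. We can therefore fix $\delta>0$ such that
\[
\lambda\int_{|x|\le1}(|x-u|+\delta)^{-d}\,dx\ \ge\ 2\qquad\text{for } 1\le|u|\le1+\delta .
\]
Let $A_R=\Phi\cap\cB(0,R)$. If $\delta R\ge1$, then $\beta\le d$ gives
\[
F_{A_R}(Ru)\ \ge\ R^{-d}\sum_{x\in A_R}\big(|x/R-u|+\delta\big)^{-d}.
\]
By the law of large numbers, the measure that gives mass $R^{-d}$ to each point $x/R$, $x\in A_R$, converges weakly, almost surely, to $\lambda$ times Lebesgue measure on the unit ball. The summands form a bounded equicontinuous family indexed by $u$, so the right side converges uniformly in $u$.

Consequently, for some deterministic $R_0$, the following increasing event has positive probability: $F_{A_R}(y)>1$ for all $R\ge R_0$ and all points $y$ with $R<|y|\le(1+\delta)R$. By the Harris--FKG inequality, it occurs together with $\mathcal S(R_0)$ with positive probability. In that case Lemma~\ref{lem:link} and induction put all nodes of $\cB(0,(1+\delta)^jR_0)$ in one cluster, for every $j$. Full connectivity is translation invariant, so it has probability one.

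\section{Lower bound on the critical density for $\beta>d$}\label{app:tree}
For a finite set $W$ and a function $v\ge0$, let
\[
\tau_v(W):=\sum_T\prod_{xy\in T}v(|x-y|),
\]
where $T$ ranges over the spanning trees of the complete graph on $W$.

\begin{lemma}\label{lem:tree}
For every history of an assembled set $W$ of $n$ nodes,
\begin{equation}\label{eq:tree}
\tau_v(W)\ \ge\ 2^{1-n}\prod_{\text{merges }(A,B)}a\,\langle A,B\rangle_v .
\end{equation}
Moreover, if $Q$ is a cube, then
\begin{equation}\label{eq:mecke}
\bbE\sum_{\substack{W\subset\Phi,\ |W|=n\\ W\cap Q\neq\emptyset}}\tau_v(W)\ \le\ \lambda\,\mathrm{vol}(Q)\Big(e\lambda\int v\Big)^{n-1}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
We prove \eqref{eq:tree} with an extra factor $n$ on the right, by induction. The case $n=1$ is trivial. Let the last merge join $A$ and $B$, of sizes $a\le b$. A tree on $A$, a tree on $B$ and one edge between them form a tree on $W$, and different choices give different trees. Thus $\tau_v(W)\ge\tau_v(A)\tau_v(B)\langle A,B\rangle_v$. The induction closes because $b\,2^{2-n}\ge n\,2^{1-n}$.

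For \eqref{eq:mecke}, mark a node of $W$ in $Q$ and order the others. There are $n^{n-2}$ labeled trees. Integrating out the leaves one at a time shows that each contributes $\mathrm{vol}(Q)(\int v)^{n-1}$. By the Mecke formula, the left side is at most
\[
\lambda^n\,\mathrm{vol}(Q)\Big(\int v\Big)^{n-1}\frac{n^{n-2}}{(n-1)!},
\]
and the last fraction is at most $e^{n-1}$.
\end{IEEEproof}

Take $v=w$, for which $\int w=\sigma_d/d+\sigma_d/(\beta-d)$. By Lemma~\ref{lem:link} and \eqref{eq:tree}, every assembled set of $n$ nodes has $\tau_w(W)\ge2^{1-n}$. By \eqref{eq:mecke}, the expected number of such sets that meet a unit cube is at most $\lambda(2e\lambda\int w)^{n-1}$. This is summable if $2e\lambda\int w<1$. An infinite cluster that meets the cube would contain infinitely many assembled sets that meet it, so \eqref{eq:explicit} follows.

Now let $\lambda>0$ be arbitrary. Given that $\cB(0,r)$ is empty, the mean of $F_\Phi(0)$ is $\lambda\sigma_dr^{d-\beta}/(\beta-d)$, which is less than $1$ for large $r$. The Markov inequality gives $\bbP(F_\Phi(0)\le1)>0$. By the Mecke formula, with positive probability some node $y$ has $F_{\Phi\setminus\{y\}}(y)\le1$. Such a node takes part in no merge, by Lemma~\ref{lem:link}. Full connectivity therefore has probability less than one, and hence zero.

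\section{Percolation on the line}\label{app:line}
{\bf Case 1 ($\alpha>2$ noncoherent, or $\alpha>3$ coherent):}
Let $A$ and $B$ be the nodes to the left and to the right of $0$. Condition on $[-r,r]$ being empty. In the noncoherent case,
\[
\bbE\,G(A,B)=\lambda^2\int_r^\infty\!\!\int_r^\infty(x+y)^{-\alpha}\,dx\,dy .
\]
In the coherent case, the formulas for the mean and variance of a Poisson sum give
\[
\bbE\,K(A,B)=\bbE\,K(B,A)=\lambda\int_r^\infty\left[\frac{\lambda^2(r+y)^{2-\alpha}}{(\alpha/2-1)^2}+\frac{\lambda(r+y)^{1-\alpha}}{\alpha-1}\right]dy .
\]
In each case the mean tends to zero as $r\to\infty$. By the Markov inequality, $A$ and $B$ fail to be linked with positive probability. When this happens no assembled set meets both sides, since the first merge to do so would link them. By ergodicity the same event occurs at infinitely many integers in both directions. All clusters are then finite.

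{\bf Case 2 ($\alpha\le2$ noncoherent, or $\alpha\le3$ coherent):}
Put $M_k=4^{k+1}$, $L_0=1$ and $L_{k+1}=M_kL_k$. The level-$k$ intervals are $[iL_k,(i+1)L_k)$, $i\in\bbZ$. A level-$0$ interval is \emph{good} if it has at least $7$ nodes, and its \emph{core} is the set of these nodes. A level-$(k+1)$ interval is good if at most one of its $M_k$ subintervals is not good. Its core is the union of the cores of its good subintervals.

A level-$k$ core has at least $7L_k\prod_{j<k}(1-1/M_j)\ge\frac72L_k$ nodes. We claim that it is assembled. At level $0$, all its distances are less than $1$. At level $k+1$, two consecutive level-$k$ cores $A,B$ lie in an interval of length $3L_k$. If $\alpha\le2$, then
\[
G(A,B)\ge\frac{(7L_k/2)^2}{(3L_k)^{2}}=\frac{49}{36}>1 .
\]
If $\alpha\le3$, then both $K(A,B)$ and $K(B,A)$ are at least $(7L_k/2)^3/(3L_k)^{3}=343/216>1$. The cores can thus be merged from left to right, which proves the claim.

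Let $p_k$ be the probability that a level-$k$ interval is not good. Then $p_{k+1}\le M_k^2p_k^2$. For large $\lambda$ we have $p_0\le4^{-4}$, and induction gives $p_k\le4^{-2k-4}$. So all the intervals $[0,L_k)$ are good with positive probability. Their cores are then nested and lie in an infinite cluster. By translation invariance, the network percolates almost surely.

\section{Upper bound on the critical density near the critical exponent}\label{app:up}
In this appendix and the next, $\eps=\beta-d$ and $\lambda=\mu\eps/\sigma_d$, where $\mu>0$ is fixed and $\eps\downarrow0$. Divide space into \emph{cells} $Dz+[0,D)^d$, $z\in\bbZ^d$, with $D$ chosen so that the mean number of nodes per cell is
\[
\Lambda:=\lambda D^d=\eps^{-2}.
\]
Put $r_0=D/\eps$. Both $D$ and $r_0$ grow as powers of $1/\eps$, so $\eps\log r_0\to0$. We use two elementary facts. First,
\begin{equation}\label{eq:radial}
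\lambda\int_{|u|>r}|u|^{-\beta}\,du=\mu r^{-\eps}.
\end{equation}
Second, if a cell has a point at distance at least $r_0$ from $y$, then $|u-y|^{-\beta}$ varies over the cell by a factor $1+O(\eps)$.

Let $d\ge2$ and $\mu>2$. Denote by $\varphi(\eta)$ the fraction of the unit sphere whose first coordinate is at least $\eta$. Since $\varphi(\eta)\to1/2$ as $\eta\downarrow0$, we can fix $\theta,\eta\in(0,1)$ with $\theta\mu\varphi(\eta)>1$. Put $R=\exp(\eps^{-3/2})$. Call a site $z\in R\bbZ^d$ \emph{good} if every cell that meets $\cB(z,3R)$ has at least $\theta\Lambda$ nodes. By the Chernoff bound, a site fails to be good with probability $O(R^de^{-c\Lambda})$ for some $c=c(\theta)>0$. This tends to zero.

\begin{lemma}\label{lem:grow}
Let $\eps$ be small. If $z$ is good and all nodes of $\cB(z,R)$ lie in one cluster, then so do all nodes of $\cB(z,3R)$.
\end{lemma}
\begin{IEEEproof}
Use coordinates centered at $z$. Let $R\le s\le3R$, $A=\Phi\cap\cB(0,s)$ and $s<|y|\le s+D$. By Lemma~\ref{lem:link} and induction on $s$, it suffices to show that $F_A(y)>1$.

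Consider the truncated cone of points $u=y+\rho\omega$ with $|\omega|=1$, $-\omega\cdot y\ge\eta|y|$ and $r_0\le\rho\le\eta R$. These points satisfy
\[
|u|^2\le|y|^2-2\eta\rho|y|+\rho^2\le(|y|-\eta\rho/2)^2 .
\]
Hence $|u|\le s+D-\eta r_0/2\le s-\sqrt d\,D$ for small $\eps$. Every cell that meets the cone thus lies in $\cB(0,s)$ and has at least $\theta\Lambda$ nodes. By \eqref{eq:radial},
\[
F_A(y)\ \ge\ (1-O(\eps))\,\theta\mu\varphi(\eta)\big(r_0^{-\eps}-(\eta R)^{-\eps}\big).
\]
The right side tends to $\theta\mu\varphi(\eta)>1$.
\end{IEEEproof}

Families of sites more than $8R$ apart are independent. By \cite{LSS}, a field on $\bbZ^d$ with a fixed range of dependence, and with marginals close enough to one, dominates supercritical independent site percolation. So for small $\eps$, the origin lies in an infinite nearest-neighbor path of good sites with positive probability. This event is increasing, so it occurs together with $\mathcal S(R)$ with positive probability. If $z,z'$ are neighboring sites, then $\cB(z',R)\subset\cB(z,3R)$. Lemma~\ref{lem:grow} therefore extends one cluster along the whole path. Hence $\lambda_c\le\mu\eps/\sigma_d$ for all small $\eps$.

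\section{Lower bound on the critical density near the critical exponent}\label{app:low}
Keep the notation $\eps,\lambda,D,\Lambda,r_0$, and let $\mu<2$. Fix $\theta>1$, $\kappa<2$ and $\eta,\delta\in(0,1/2)$ such that
\[
\theta\mu<\kappa,\qquad (1-\eta)(1-2\delta)>\kappa/2 .
\]
The constants $C,C_1,c_1$ below are positive and depend only on $d$ and these fixed parameters. The value of $C$ may change between occurrences. We show that, for small $\eps$, the assembled sets that meet the cell $[0,D)^d$ almost surely have bounded size. This excludes percolation.

Call a merge $(A,B)$ \emph{local} if the pairs at distance at most $r_0$ contribute at least $\eta$ to $\langle A,B\rangle_w$. Let $W$ be an assembled set of $n\ge2$ nodes that meets $[0,D)^d$.

{\bf Case 1 (some history of $W$ has at least $\delta n$ local merges):}
Put $t=(12e)^{1/\delta}$ and
\[
v(r)=w(r)\big(1+(t/\eta)\mathbf 1\{r\le r_0\}\big).
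\]
Every merge has $a\langle A,B\rangle_v\ge1$, and every local merge has $a\langle A,B\rangle_v\ge t$. By \eqref{eq:tree}, $\tau_v(W)\ge2^{1-n}(12e)^n$. On the other hand, for small $\eps$,
\[
\lambda\int v\ \le\ \frac{\mu\beta}{d}+\frac t\eta\,\mu\eps\Big(\frac1d+\log r_0\Big)\ \le\ 3 .
\]
By \eqref{eq:mecke}, the expected number of such sets of size $n$ is at most $\Lambda2^{-n}$. Almost surely there are only finitely many of them in all.

{\bf Case 2 (every history of $W$ has fewer than $\delta n$ local merges):}
A \emph{dyadic cube} of level $j\ge0$ is a cube $Dz+[0,2^jD)^d$ with $z\in2^j\bbZ^d$. We call $z$ its \emph{corner}. The cube is \emph{heavy} if it has more than $\theta\Lambda2^{jd}$ nodes. By the Chernoff bound and the Borel--Cantelli lemma, almost surely every cell lies in only finitely many heavy cubes.

A node is \emph{crowded} if it lies in a heavy cube. Let $Q(x)$ be the largest heavy cube containing $x$ if $x$ is crowded, and the cell of $x$ otherwise. Any two of the cubes $Q(x)$ are equal or disjoint. Each has at most $2^d\theta\lambda\,\mathrm{vol}(Q(x))$ nodes, because the parent of a maximal heavy cube is not heavy.

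Let $Q_1,\dots,Q_k$ be the maximal heavy cubes that meet $W$, and let $M$ be the total number of nodes of $\Phi$ in them. Fix a history of $W$.

{\it Step 1: $M\ge c_1n$.}
Every cell has at most $\theta\Lambda$ uncrowded nodes. By \eqref{eq:radial}, for small $\eps$ and every point $y$,
\begin{equation}\label{eq:far}
\sum_{x\text{ uncrowded},\ |x-y|>r_0}|x-y|^{-\beta}\ \le\ (1+O(\eps))\,\theta\mu\ \le\ \kappa .
\end{equation}
A merge of two single nodes is local, since their distance is less than $1$. In a binary tree, the number of merges of two sets that are both larger than a single node is one less than the number of merges of two single nodes. Hence more than $(1-2\delta)n$ merges are not local and attach a single node to a larger set. For at least $(1-2\delta)n-M$ of them, that node is uncrowded.

Each of these merges has $\langle A,B\rangle_w\ge1$, of which more than $1-\eta$ comes from pairs at distance greater than $r_0$. Different merges use different pairs, and all these pairs have an uncrowded endpoint. By \eqref{eq:far}, the pairs with two uncrowded endpoints contribute at most $\kappa n/2$ in total, and the others at most $\kappa M$. Thus
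\[
(1-\eta)\big((1-2\delta)n-M\big)\ \le\ \kappa n/2+\kappa M .
\]
By the choice of $\eta$ and $\delta$, this gives $M\ge c_1n$. In particular $k\ge1$.

{\it Step 2: a short tree on $W$.}
Put $\gamma=\eps/4$, and let $s(x)$ be the side of $Q(x)$. Call $x,y$ \emph{close} if
\[
|x-y|\le4\sqrt d\,\max\{s(x),s(y)\}.
\]
If they are not close, every $u\in Q(y)$ satisfies $\frac34|x-y|\le|x-u|\le\frac54|x-y|$. The bound on the number of nodes in $Q(y)$ and \eqref{eq:radial} now give, for every node $x$ and every $r>0$,
\begin{equation}\label{eq:tail}
\sum_{y\text{ not close to }x,\ |x-y|\ge r}|x-y|^{-\beta}\ \le\ Cr^{-\eps}.
\end{equation}

For each merge $(A,B)$, choose one edge between $A$ and $B$. Take a close pair if there is one, and a nearest pair otherwise. The chosen edges form a spanning tree $T$ of $W$. Suppose the chosen edge is not close and has length $r$. Summing \eqref{eq:tail} over the smaller set and using Lemma~\ref{lem:link}, we get $1/a\le\langle A,B\rangle_w\le Car^{-\eps}$. Therefore $r^\gamma\le C\sqrt a$.

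For $a\le b$ we have $\sqrt a\le2(\sqrt a+\sqrt b-\sqrt{a+b})$. Summed over the history, the right side telescopes to $2(n-\sqrt n)$. Consequently
\begin{equation}\label{eq:short}
\sum_{xy\in T\text{ not close}}|x-y|^\gamma\ \le\ Cn .
\end{equation}

{\it Step 3: a short tour of the heavy cubes.}
Identify cells with their indices in $\bbZ^d$, and give a pair $z,z'$ the cost $|z-z'|^\gamma$. This cost is a metric, since $\gamma\le1$. Let $Q_i^*$ be the cube concentric with $Q_i$ and $1+8\sqrt d$ times as wide. We build a graph on the cells that meet $W$ or some $Q_i^*$.

For each $i$, join the cells that meet $Q_i^*$ by a nearest-neighbor spanning tree. As $Q_i$ is heavy, the number of these cells is at most $C$ times the number of nodes in $Q_i$. These trees cost at most $CM$ together.

Next, join the cells of $x$ and $y$ whenever $xy\in T$ is not close, or is close with both ends uncrowded. By \eqref{eq:short}, these edges cost at most $Cn$ together. Every other edge of $T$ is close and has a crowded end. Both its ends then lie in one $Q_i^*$, so their cells are already joined.

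The graph is therefore connected. It contains the cell $z_0=0$ and the corners $z_1,\dots,z_k$ of $Q_1,\dots,Q_k$. By Step 1, it costs at most $CM$. Number the cubes in the order in which a depth-first traversal from $z_0$ reaches their corners. The triangle inequality gives
\begin{equation}\label{eq:tour}
\sum_{i=1}^k|z_i-z_{i-1}|^\gamma\ \le\ C_1M .
\end{equation}

{\it Step 4: the union bound.}
Let $E_m$ be the event that, for some $k\ge1$, there are $k$ disjoint heavy cubes with $M\ge m$ nodes in total whose corners satisfy \eqref{eq:tour}. Put
\[
h=\theta\log\theta-\theta+1>0,\qquad q=\frac{h}{4\theta}.
\]
For a family that witnesses $E_m$,
\[
1\ \le\ e^{-qm}\exp\Big(2qM-\frac q{C_1}\sum_{i=1}^k|z_i-z_{i-1}|^\gamma\Big).
\]
Sum over all ordered families of disjoint dyadic cubes, and use the independence of their node counts. This yields
\begin{equation}\label{eq:union}
\bbP(E_m)\ \le\ e^{-qm}\sum_{k\ge1}(ZH)^k,
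\end{equation}
where
\[
Z=\sum_{z\in\bbZ^d}e^{-q|z|^\gamma/C_1},\qquad
H=\sum_{j\ge0}\bbE\Big[e^{2qN_j}\mathbf 1\{N_j>\theta\Lambda2^{jd}\}\Big],
\]
and $N_j$ is Poisson with mean $\Lambda2^{jd}$.

Let $N$ be Poisson with mean $\nu$. Since $2q\le\log\theta$,
\[
\bbE\big[e^{2qN}\mathbf 1\{N>\theta\nu\}\big]\ \le\ e^{-(\log\theta-2q)\theta\nu}\,\bbE\,\theta^N\ =\ e^{-h\nu/2}.
\]
Hence $H\le2\exp(-h\eps^{-2}/2)$ for small $\eps$. To bound $Z$, apply $e^{-x}\le(p/x)^p$ with $p=(d+1)/\gamma$. This gives
\[
Z\ \le\ 1+(C_1p/q)^p\sum_{z\neq0}|z|^{-d-1}\ =\ \exp\big(O(\eps^{-1}\log(1/\eps))\big).
\]
So $ZH\le1/2$ for small $\eps$, and \eqref{eq:union} gives $\bbP(E_m)\le e^{-qm}$.

By Steps 1 and 3, a set of size $n$ in Case 2 implies the event $E_{c_1n}$. Almost surely, therefore, these sets also have bounded size. Together with Case 1, this proves that $\lambda_c\ge\mu\eps/\sigma_d$ for all small $\eps$. Letting $\mu\uparrow2$ here and $\mu\downarrow2$ in Appendix~\ref{app:up} completes the proof of Theorem~\ref{thm:sharp}.

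\end{document}
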